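\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\F{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Faber--Krahn inequalities on convex domains]
{Faber--Krahn inequalities on convex domains for the normalized $p$-Laplacian and for fully nonlinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for every $p>1$, the disk uniquely minimizes the principal Dirichlet eigenvalue of the normalized $p$-Laplacian among convex planar domains of given area. The range $1<p<2$ is not reached by the level-set argument recently found for $p\ge2$. The result holds for all uniformly elliptic, homogeneous, rotation invariant operators which are convex in the Hessian, and in particular for the minimal Pucci operator with arbitrary ellipticity constants. For the same operators in dimension $n\ge3$, we prove that the ball is the unique minimizer among convex domains of given surface area. The proofs use no divergence structure and no rearrangement. They compare the sublevel sets of $|Du|/u$ with those of the ball, by means of the Legendre transform of $-\log u$.
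\end{abstract}
\maketitle

\section{Introduction and statement of the results}

The theorem of Faber \cite{Faber} and Krahn \cite{Krahn}, which confirmed a prediction of Rayleigh, says that a membrane of given area has the lowest possible fundamental tone when it is circular. Its usual proofs need a Rayleigh quotient, or at least an equation that can be integrated by parts. Neither is available for a general fully nonlinear operator, whose principal eigenvalue is defined through the maximum principle.

A test case is the normalized $p$-Laplacian of tug-of-war games \cite{PS},
\[
\Delta_p^Nu:=\frac1p\Big(\Delta u+(p-2)\frac{D^2u\,Du\cdot Du}{|Du|^2}\Big),\qquad 1<p<\infty .
\]
Crasta, Fragal\`a and Kawohl \cite{CFK} conjectured that the ball minimizes its principal eigenvalue at fixed volume. Crasta and Fragal\`a \cite{CF26} have just proved this for $p\ge2$, and more generally for $|Du|^\gamma\Delta_p^Nu$ with $-1<\gamma\le p-2$. They write the equation as
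\[
-\Delta_pu=p\lambda\,u^{\gamma+1}|Du|^{p-2-\gamma}
\]
and estimate the right-hand side on each level set by H\"older's inequality. For $\gamma=0$ and $p<2$ the gradient appears with a negative power, and that estimate is reversed.

In this paper we treat all $p>1$ on convex domains. Our method applies to the problem
\begin{equation}\label{f:pb}
\F(Du,D^2u)=\lambda u^{\gamma+1}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
for any function $\F(\eta,X)$ of a vector $\eta\in\R^n\setminus\{0\}$ and a symmetric matrix $X$ such that, for some $\gamma>-1$ and $0<c\le C$:
\begin{itemize}
\item[(H1)] $\F(t\eta,\mu X)=|t|^\gamma\mu\,\F(\eta,X)$ for $t\ne0$ and $\mu\ge0$;
\item[(H2)] $c|\eta|^\gamma\tr Y\le\F(\eta,X)-\F(\eta,X+Y)\le C|\eta|^\gamma\tr Y$ for $Y\ge0$;
\item[(H3)] $X\mapsto\F(\eta,X)$ is convex;
\item[(H4)] $\F(O\eta,OXO^T)=\F(\eta,X)$ for every orthogonal matrix $O$.
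\end{itemize}
These are the rotation invariant members of the class studied in \cite{CF20}. They include $-|Du|^\gamma\Delta_p^Nu$ for all $p>1$ and $\gamma>-1$. They also include, with $\gamma=0$, every Bellman operator $-\inf_{A\in\mathcal A}\tr(AD^2u)$ for which $\mathcal A$ is a compact rotation invariant set of positive definite matrices. The minimal Pucci operator is one of these. We denote the principal eigenvalue by $\lambda(\Omega)$; its definition is recalled in Section~\ref{s:prelim}.

\begin{theorem}[Faber--Krahn inequality in the plane]\label{t:area}
Let $n=2$, and let $\F$ satisfy \textup{(H1)--(H4)} with $-1<\gamma\le0$. If $\Omega$ is a bounded convex open set and $B$ is a disk with $|B|=|\Omega|$, then
\[
\lambda(\Omega)\ge\lambda(B),
\]
and equality holds only if $\Omega$ is a disk.
\end{theorem}

In particular, the conjecture of \cite{CFK} is true for convex planar domains and every $p\in(1,\infty)$. In higher dimensions we obtain the corresponding statement for the perimeter $P$.

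\begin{theorem}[Prescribed surface area]\label{t:per}
Let $n\ge3$, and let $\F$ satisfy \textup{(H1)--(H4)} with any $\gamma>-1$. If $\Omega$ is a bounded convex open set and $B$ is a ball with $P(B)=P(\Omega)$, then $\lambda(\Omega)\ge\lambda(B)$, and equality holds only if $\Omega$ is a ball.
\end{theorem}

We make no claim for non-convex domains. For $n\ge3$ and $p<2$, we do not know whether surface area can be replaced by volume in Theorem~\ref{t:per}.

To our knowledge, the best isoperimetric statement previously available for this class is of Urysohn type: the ball is optimal among convex domains of given \emph{mean width}. It follows from the Brunn--Minkowski inequality of \cite{CF20} by taking rotation means, as in the work of Salani \cite{Salani}. Theorems~\ref{t:area} and~\ref{t:per} both imply it, since the ball with the same mean width as $\Omega$ is larger than the balls with the same volume or perimeter.

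Under a volume constraint, a non-sharp bound for $\Delta_p^N$ was obtained in \cite{CFK} by the Alexandrov--Bakelman--Pucci method, following Cabr\'e \cite{Cabre}. For Pucci operators, Birindelli and Leoni \cite{BL} and Mallick and Verma \cite{MV} proved that the most symmetric domain is optimal within certain explicit families. Their results concern positive eigenfunctions of the maximal operator, which does not satisfy (H3). Linear non-symmetric operators were treated by Hamel, Nadirashvili and Russ \cite{HNR}.

We now describe the proof. Instead of the level sets of the eigenfunction $u$, we consider the sets
\[
U_\xi:=\{|Du|/u<\xi\},\qquad \xi>0 .
\]
For the radial eigenfunction these are balls, of some radius $\rho(\xi)$. We show that, for the same eigenvalue, $U_\xi$ is never smaller than the ball of radius $\rho(\xi)$, and then let $\xi\to\infty$. To do so we work with the Legendre transform $\psi$ of $-\log u$, whose gradient maps the ball $B_\xi$ onto $U_\xi$ when $\log u$ is smooth and strictly concave. In terms of $\psi$ the equation gives a convex constraint on $D^2\psi$. This observation goes back to Alvarez, Lasry and Lions \cite{ALL}, and it underlies \cite{CF20,Salani}. Here it lets us regularize $\psi$, so that we need neither regularity nor log-concavity of $u$.

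We attach to $U_\xi$ quantities $W_1(\xi),\dots,W_{n-1}(\xi)$, which play the role of quermassintegrals and are akin to the functional intrinsic volumes of \cite{CLM}. They satisfy a triangular system of linear differential inequalities, and Theorem~\ref{t:per} follows by induction. This induction stops one step before the volume. In the plane, the last step is supplied by a sharp inequality for closed curves, Lemma~\ref{l:key}. For convex curves that inequality can be deduced from Gage's inequality \cite{Gage}. The difficulty is that $U_\xi$ need not be convex, and $Du$ need not be normal to its boundary.

Section~\ref{s:prelim} contains the facts we need about the eigenvalue, the radial problem and the Legendre transform. In Section~\ref{s:red} both theorems are reduced to inequalities in the variable $\xi$. These are proved in Sections~\ref{s:per} and~\ref{s:area}. The equality cases are treated in Section~\ref{s:rig}.

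\section{Preliminaries}\label{s:prelim}

Throughout the paper $n\ge2$, the operator $\F$ satisfies (H1)--(H4), and $\Omega\subset\R^n$ is bounded, convex and open. We write nonzero vectors as $\eta=\xi\theta$, with $\xi>0$ and $\theta\in S^{n-1}$. The symbol $\av{\cdot}$ denotes the average over $S^{n-1}$, and $h_\Omega$ is the support function of $\Omega$.

\subsection{On the principal eigenvalue}

We use viscosity solutions in the sense of Birindelli and Demengel \cite{BD06,BD07}; see \cite[Section~2]{AR} for the equivalence with the other usual definitions. If $u$ is nonnegative, continuous and nowhere locally constant, being a subsolution means that
\begin{equation}\label{f:visc}
\F(D\varphi(x_0),D^2\varphi(x_0))\le\lambda u(x_0)^{\gamma+1}
\end{equation}
whenever $\varphi\in C^2$ touches $u$ from above at $x_0$ and $D\varphi(x_0)\neq0$. Every subsolution has this property. The principal eigenvalue $\lambda(\Omega)$ is the supremum of those $\lambda$ for which a positive supersolution exists in $\Omega$. It is positive, and $\lambda(t\Omega)=t^{-\gamma-2}\lambda(\Omega)$. We use two known results.
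\begin{itemize}
\item[(E)] For $\lambda=\lambda(\Omega)$, problem \eqref{f:pb} has a solution $u\in C(\overline\Omega)$ \cite[Theorem~19 and Proposition~17]{CF20}.
\item[(M)] If $B$ is a ball and $\lambda<\lambda(B)$, then no subsolution in $C(\overline B)$ is positive in $B$ and zero on $\partial B$ \cite{BD06,BD07}.
\end{itemize}
From now on $\lambda:=\lambda(\Omega)$, and $u$ is given by (E), with $\max u=1$.

For $\kappa>0$ set
\[
A_\kappa(\theta):=\theta\otimes\theta+\kappa\,(I-\theta\otimes\theta).
\]
On the plane of matrices $s_1\theta\otimes\theta+s_2(I-\theta\otimes\theta)$, the function $\F(\theta,\cdot)$ is convex and positively homogeneous, so it is a maximum of linear functions. By (H4) it does not depend on $\theta$. By (H2), there is therefore a compact set $\mathcal P\subset(0,\infty)^2$ such that, on this plane, equality holds in
\begin{equation}\label{f:P}
\F(\theta,X)\ge\max_{(\alpha,\kappa)\in\mathcal P}\big[-\alpha\tr(A_\kappa(\theta)X)\big].
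\end{equation}
The inequality \eqref{f:P} holds for every $X$. Indeed, the average of $OXO^T$ over the orthogonal matrices fixing $\theta$ lies in the plane above. This averaging preserves the right-hand side and, by (H3)--(H4), does not increase the left-hand side. For $-|Du|^\gamma\Delta_p^Nu$, the set $\mathcal P$ consists of the single pair $\big(\frac{p-1}p,\frac1{p-1}\big)$. We put
\[
a_\alpha(\xi):=\xi^2+\frac\lambda\alpha\,\xi^{-\gamma}.
\]

\subsection{On the radial problem}

\begin{lemma}[Radial profile]\label{l:rad}
There are $R>0$ with $\lambda(B_R)\le\lambda$ and an increasing $C^1$ diffeomorphism $\rho\colon(0,\infty)\to(0,R)$ with the following properties. For each $\xi>0$ there is $(\alpha,\kappa)\in\mathcal P$ such that
\begin{equation}\label{f:rad}
a_\alpha(\xi)\,\rho'(\xi)=1+\beta,\qquad\text{where }\ \beta:=(n-1)\kappa\,\frac{\xi\rho'(\xi)}{\rho(\xi)} .
\end{equation}
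Moreover,
\begin{equation}\label{f:rad2}
\xi\rho'(\xi)\le(\gamma+1)\rho(\xi),\qquad \lim_{\xi\to\infty}\xi^2\rho'(\xi)=1 .
\end{equation}
\end{lemma}

\begin{proof}
By the equality case of \eqref{f:P}, the function $z(x)=\exp\big(-\int_0^{|x|}\xi(r)\,dr\big)$ solves the equation in \eqref{f:pb} for $x\neq0$ if $\xi>0$ and
\begin{equation}\label{f:ric}
\xi'=\min_{(\alpha,\kappa)\in\mathcal P}\Big[a_\alpha(\xi)-(n-1)\kappa\,\frac\xi r\Big].
\end{equation}
In terms of $\zeta:=\xi^{\gamma+1}/r$ this reads
\[
r\zeta'=(\gamma+1)(r\zeta)^{\frac{\gamma+2}{\gamma+1}}-\Xi(\zeta),\qquad
\Xi(\zeta):=\zeta+(\gamma+1)\max_{\mathcal P}\Big[(n-1)\kappa\zeta-\frac\lambda\alpha\Big].
\]
The function $\Xi$ is Lipschitz, has slope at least $1$, and vanishes at a unique $\zeta_0>0$. At a point where $\zeta'=0$, the right-hand side of the equation has positive derivative in $r$. Hence the condition $\zeta'\ge0$ is preserved as $r$ increases.

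It follows that the solution with $\zeta(r_0)=\zeta_0$ is nondecreasing for $r\geq r_0$, and satisfies
\[
0\le\zeta-\zeta_0\le\Xi(\zeta)\le(\gamma+1)(r\zeta)^{\frac{\gamma+2}{\gamma+1}} .
\]
By continuity, this bounds $\zeta$ up to a radius independent of $r_0$. Letting $r_0\to0$ along a subsequence, we get a nondecreasing solution with $\zeta(0+)=\zeta_0$. Thus $\xi(0+)=0$ and $(\gamma+1)r\xi'\ge\xi>0$.

Since $\xi\ge(\zeta_0r)^{1/(\gamma+1)}$ and $\xi'\ge\xi^2-C'\xi/r$, the solution blows up at a finite radius $R$. By \eqref{f:ric}, $\xi'/\xi^2\to1$ as $r\to R$, so that $z=0$ on $\partial B_R$. The function $z$ is of class $C^1$ in $B_R$, and its only critical point is the origin. It is therefore a subsolution, and (M) gives $\lambda(B_R)\le\lambda$. The inverse $\rho$ of $r\mapsto\xi(r)$ satisfies \eqref{f:rad} and \eqref{f:rad2}.
\end{proof}

\subsection{On the Legendre transform of the eigenfunction}

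Let
\[
\psi_0(\eta):=\max_{x\in\Omega}\,\big[x\cdot\eta+\log u(x)\big],\qquad\eta\in\R^n .
\]
This function is convex, $\psi_0(0)=0$, and its subgradients lie in $\overline\Omega$. Since $u>0$ in $\Omega$,
\begin{equation}\label{f:supp}
\psi_0(\xi\theta)/\xi\ \uparrow\ h_\Omega(\theta)\qquad\text{as }\xi\to\infty .
\end{equation}

\begin{proposition}[Smooth dual subsolutions]\label{p:dual}
For $\delta\in(0,1/2)$ there are a function $\psi=\psi_\delta$ and a convex body $K_\delta$ such that:
\begin{enumerate}
\item[(i)] $\psi(0)=0$, and $\psi-\delta|\cdot|$ is convex on $\R^n$;
\item[(ii)] on $\R^n\setminus\{0\}$ the function $\psi$ is smooth, $D\psi\in K_\delta$, $D^2\psi>0$, and
\begin{equation}\label{f:dual}
\tr\big(A_\kappa(\theta)\,[D^2\psi(\xi\theta)]^{-1}\big)<a_\alpha(\xi)\qquad\text{for all }(\alpha,\kappa)\in\mathcal P;
\end{equation}
\item[(iii)] as $\delta\to0$, $\psi_\delta\to\psi_0$ locally uniformly and $K_\delta\to\overline\Omega$ in the Hausdorff distance.
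\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: The inequality almost everywhere.}
By Alexandrov's theorem, $\psi_0$ has a second order expansion at almost every $\eta=\xi\theta$, with a Hessian $X(\eta)\ge0$. At such a point the maximum defining $\psi_0(\eta)$ is attained at $x_0=D\psi_0(\eta)\in\Omega$. Let $M:=(X(\eta)+\e I)^{-1}$, with $\e>0$. For $x$ near $x_0$ and $v:=M(x-x_0)$ we have
\[
-\log u(x)\ge x\cdot(\eta+v)-\psi_0(\eta+v)\ge-\log u(x_0)+\eta\cdot(x-x_0)+\tfrac12M(x-x_0)\cdot(x-x_0).
\]
If $Q$ denotes the last polynomial, $e^{-Q}$ touches $u$ from above at $x_0$. By \eqref{f:visc} and (H1), $\xi^\gamma\F(\theta,\eta\otimes\eta-M)\le\lambda$. By \eqref{f:P}, this gives $\tr(A_\kappa(\theta)M)\le a_\alpha(\xi)$. Letting $\e\to0$, we find that $X(\eta)>0$ and
\begin{equation}\label{f:ae}
\tr\big(A_\kappa(\theta)X(\eta)^{-1}\big)\le a_\alpha(\xi)\qquad\text{for all }(\alpha,\kappa)\in\mathcal P .
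\end{equation}

\emph{Step 2: Regularization.}
Let $\mu$ be a probability measure on the group $(0,\infty)\times SO(n)$, with a smooth density supported where $1-\delta<t<1$ and $\|O-I\|<\delta$. Define
\[
\psi(\eta):=\delta|\eta|+\int t^{-2-\gamma}\psi_0(tO\eta)\,d\mu(t,O),\qquad
K_\delta:=\overline B_\delta+\int t^{-1-\gamma}O^T\overline\Omega\,d\mu(t,O),
\]
the last integral being a Minkowski integral. Properties (i) and (iii) and the inclusion $D\psi\in K_\delta$ are clear. Since the group acts transitively on $\R^n\setminus\{0\}$, the function $\psi$ is smooth there, and for each $\eta\ne0$ the image of $\mu$ under $(t,O)\mapsto tO\eta$ is absolutely continuous. Fatou's lemma, applied to second difference quotients, gives
\[
D^2\psi(\eta)\ge\frac\delta\xi(I-\theta\otimes\theta)+\int t^{-\gamma}O^TX(tO\eta)O\,d\mu(t,O).
\]
As $t^\gamma a_\alpha(t\xi)\le a_\alpha(\xi)$ for $t\le1$, the matrices under the integral satisfy \eqref{f:ae}. The function $X\mapsto\tr(A_\kappa(\theta)X^{-1})$ is convex on positive definite matrices, so their average satisfies \eqref{f:ae} too. The same function decreases strictly when a nonzero positive semidefinite matrix is added to $X$. This proves \eqref{f:dual}.
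\end{proof}

\section{Reduction to radial inequalities}\label{s:red}

Fix $\psi=\psi_\delta$ and $K=K_\delta$ as in Proposition~\ref{p:dual}. For each $\xi>0$ define, on $S^{n-1}$,
\begin{equation}\label{f:gy}
g:=\frac{\psi(\xi\theta)}\xi,\qquad y:=\psi_\xi-g=\xi g_\xi,\qquad \mathsf R:=\nabla^2g+(g+y)I .
\end{equation}
Here $\nabla$ is the covariant derivative on the sphere, and $\psi_\xi$ is the radial derivative. With respect to the splitting $\R\theta\oplus\theta^\perp$,
\begin{equation}\label{f:hess}
D^2\psi=\begin{pmatrix}\psi_{\xi\xi}&\xi^{-1}(\nabla y)^T\\ \xi^{-1}\nabla y&\xi^{-1}\mathsf R\end{pmatrix}.
\end{equation}
By Proposition~\ref{p:dual}(i), we have $y\ge0$ and $\mathsf R\ge\delta I$.

Let $S_j$ be the $j$-th elementary symmetric function of the eigenvalues of $\mathsf R$, and set
\[
\sigma_j:=\binom{n-1}{j}^{-1}S_j,\qquad W_j(\xi):=\av{\sigma_j},\qquad j=0,\dots,n-1 .
\]
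Thus $W_0=1$, $W_j\ge\delta^j$, and
\begin{equation}\label{f:W1}
W_1=\av{g+y}\ge\av g .
\end{equation}

When $n=2$ we identify $\theta$ with its polar angle and write $r:=\mathsf R=g+g''+y$. Primes on $g$, $y$ and on curves denote angular derivatives. The closed curve $\Gamma(\theta):=D\psi(\xi\theta)$ satisfies
\begin{equation}\label{f:curve}
\Gamma=(g+y)\,\theta+g'\,\theta^\perp,\qquad\Gamma'=y'\,\theta+r\,\theta^\perp .
\end{equation}
Its signed area, divided by $\pi$, is
\begin{equation}\label{f:V}
V(\xi):=\av{\det(\Gamma,\Gamma')}=\av{(g+y)r-g'y'}=\av{g(g+g'')+2ry-y^2}.
\end{equation}
For a constant $t$, the same quantity for the curve $\Gamma-t\theta$ is
\begin{equation}\label{f:steiner}
V-2t\av r+t^2 .
\end{equation}

\begin{lemma}[Geometric bounds]\label{l:geom}
For all $\xi>0$ we have $W_{n-1}(\xi)\le P(K)/P(B_1)$. If $n=2$, then
\[
\delta^2\le V(\xi)\le|K|/\pi,\qquad V'(\xi)=2\xi\av{\det D^2\psi(\xi\theta)} .
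\]
\end{lemma}

\begin{proof}
The formula for $V'$ is Stokes' theorem on annuli. Standard mollifications of $\psi$ converge in $C^2$ near $\partial B_\xi$, have positive definite Hessians, and have gradients in $K$. For the upper bounds we may therefore assume that $\psi$ is smooth also at the origin. Then $D\psi$ is a diffeomorphism onto an open convex subset of $K$, and its inverse is $D\phi$, where $\phi$ is the Legendre transform of $\psi$. Let $U:=D\psi(B_\xi)$.

If $n=2$, then $\pi V=|U|\le|K|$. The same mollification argument shows that the area associated with the convex function $\psi-\delta|\cdot|$ is nonnegative. By \eqref{f:steiner}, $V\ge2\delta\av r-\delta^2\ge\delta^2$.

In any dimension, the unit vector field $\nu:=D\phi/|D\phi|$ is smooth away from one point, and $\dive\nu\ge0$. We have $\nu=\theta$ at $D\psi(\xi\theta)$, so by \eqref{f:hess} its flux through $\partial U$ equals $\int_{S^{n-1}}\det\mathsf R$. Hence
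\[
P(B_1)\,W_{n-1}=\int_U\dive\nu\le\int_{\conv U}\dive\nu\le P(\conv U)\le P(K).\qedhere
\]
\end{proof}

\begin{proposition}[Reduction]\label{p:red}
Let $R$ and $\rho$ be as in Lemma~\ref{l:rad}. Suppose that, for all $\delta$ and all $\xi>0$,
\begin{equation}\label{f:goalP}
W_{n-1}(\xi)\ge\rho(\xi)^{n-1}.
\end{equation}
Then the ball $B$ with $P(B)=P(\Omega)$ satisfies $\lambda(\Omega)\ge\lambda(B)$. Suppose instead that $n=2$ and that, for all $\delta$ and all $\xi>0$,
\begin{equation}\label{f:goalV}
V(\xi)\ge\rho(\xi)^2 .
\end{equation}
Then the same holds for the disk $B$ with $|B|=|\Omega|$. In both cases, $\lambda(\Omega)=\lambda(B)$ implies that $B$ has radius $R$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{l:geom}, and let $\xi\to\infty$ and then $\delta\to0$. This shows that the radius of $B$ is at least $R$. Thus $\lambda(\Omega)\ge\lambda(B_R)\ge\lambda(B)$, and by scaling the second inequality is strict unless the radii agree.
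\end{proof}

\section{Proof of the radial inequality \eqref{f:goalP}}\label{s:per}

Let
\[
r_0:=\psi_{\xi\xi}-\xi^{-1}\,\mathsf R^{-1}\nabla y\cdot\nabla y
\]
be the Schur complement in \eqref{f:hess}. It is positive, and $1/r_0$ is the radial entry of $(D^2\psi)^{-1}$.

\begin{lemma}[Growth of $W_j$]\label{l:growth}
For $j=1,\dots,n-1$ we have $W_j'\ge j\av{r_0\,\sigma_{j-1}}$.
\end{lemma}

\begin{proof}
Let $T_{j-1}:=\partial S_j/\partial\mathsf R$ be the Newton tensor, with $T_{-1}:=0$. We have
\[
\tr T_{j-1}=(n-j)S_{j-1},\qquad \frac{d}{dt}T_{j-1}(\mathsf R+tI)=(n-j)T_{j-2}(\mathsf R+tI).
\]
For each constant $t$, the tensor $\nabla^2g+(g+t)I$ satisfies the Codazzi equations on the sphere, so its Newton tensors are divergence free \cite{Reilly}. By the chain rule,
\[
\dive T_{j-1}(\mathsf R)=(n-j)T_{j-2}\nabla y .
\]
From \eqref{f:gy} we get $\partial_\xi\mathsf R=\xi^{-1}\nabla^2y+\psi_{\xi\xi}I$. An integration by parts then gives
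\[
\frac d{d\xi}\av{S_j}=(n-j)\av{\psi_{\xi\xi}S_{j-1}-\xi^{-1}T_{j-2}\nabla y\cdot\nabla y}\ge(n-j)\av{r_0S_{j-1}},
\]
because $T_{j-2}\le S_{j-1}\mathsf R^{-1}$, as one sees by diagonalizing $\mathsf R$. It remains to note that $(n-j)\binom{n-1}{j-1}=j\binom{n-1}{j}$.
\end{proof}

The case $j=n-1$ of the next proposition is \eqref{f:goalP}.

\begin{proposition}[Comparison for all $W_j$]\label{p:chain}
Let $E_j:=W_j-\rho^j$ and $b:=(n-1)(\gamma+1)\max_{\mathcal P}\kappa$. For $j=1,\dots,n-1$ and all $\xi>0$, we have $E_j>0$ and
\begin{equation}\label{f:chain}
(\rho^{jb}E_j)'\ge j\rho^{jb}\rho'\,E_{j-1}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\xi$, and take $\alpha,\kappa,\beta$ as in \eqref{f:rad}. The tangential block of $(D^2\psi)^{-1}$ is at least $\xi\mathsf R^{-1}$. By Newton's inequalities,
\[
\frac{\tr\mathsf R^{-1}}{n-1}=\frac{\sigma_{n-2}}{\sigma_{n-1}}\ge\frac{\sigma_{j-1}}{\sigma_j}.
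\]
Multiplying \eqref{f:dual} by $\rho'$, we therefore obtain
\[
\frac{\rho'}{r_0}+\beta\,\frac{\rho\,\sigma_{j-1}}{\sigma_j}\le1+\beta .
\]
Since $x\ge2-1/x$ for $x>0$, it follows that
\[
\frac{r_0}{\rho'}+\beta\,\frac{\sigma_j}{\rho\,\sigma_{j-1}}\ge1+\beta .
\]
We multiply by $\sigma_{j-1}$, average, and use Lemma~\ref{l:growth}:
\[
W_j'\ge j\rho'\big[(1+\beta)W_{j-1}-\beta W_j/\rho\big].
\]
The powers of $\rho$ satisfy this relation with equality, so the functions $E_j$ satisfy it as well. By \eqref{f:rad2} we have $0<\beta\le b$. Hence \eqref{f:chain} holds wherever $E_{j-1}\ge0$ and $E_j\ge0$.

Now argue by induction on $j$, starting from $E_0=0$. We have $E_j>0$ near $\xi=0$, because $W_j\ge\delta^j$. By \eqref{f:chain}, the function $\rho^{jb}E_j$ is nondecreasing as long as it is positive. So it remains positive.
\end{proof}

\section{Proof of the radial inequality \eqref{f:goalV}}\label{s:area}

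In this section $n=2$. The main point is the following inequality for curves of the form \eqref{f:curve}. It is an equality when $r\equiv1$ and $y$ is constant.

\begin{lemma}[An inequality for closed curves]\label{l:key}
Let $0<q<1$ and $\e:=1-q$. Let $g,y$ be smooth $2\pi$-periodic functions, let $r:=g+g''+y$, and define $V$ by \eqref{f:V}. Assume that
\[
V=1,\qquad r>q,\qquad \av r\ge1,\qquad y\ge0,\qquad 2q\av y\le1 .
\]
Then
\[
\mathcal I:=\Av{\frac{\e r^2+q\,(y')^2}{r-q}}\ge1 .
\]
\end{lemma}

\begin{proof}
Set
\[
\ell:=\av r,\qquad s:=r-q,\qquad\bar s:=\av s,\qquad J:=\Av{\frac{(y')^2}s},\qquad\beta:=\frac q\e .
\]
We treat short and long curves by different arguments.

\smallskip
\emph{Step 1: The case $(2q-1)\ell\le2q$.}
Let $D:=\av{(r-1)^2/s}$. The identity
\[
\frac{\e r^2}{s}-1=(1-\beta)(r-1)+q\beta\,\frac{(r-1)^2}{s}
\]
gives
\begin{equation}\label{f:I}
\mathcal I-1=(1-\beta)(\ell-1)+q(\beta-1)D+q(D+J)=(1-\beta)(\ell-1)+q\beta D+qJ .
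\end{equation}
If $\beta\le1$, there is nothing more to prove. Let $\beta>1$.

By \eqref{f:steiner}, the closed curve $\Gamma-\theta$ has signed area $-2\pi(\ell-1)$. Its velocity is $y'\theta+(r-1)\theta^\perp$. The isoperimetric inequality bounds the absolute value of the signed area of any closed curve, simple or not \cite{Hurwitz}. Together with the Cauchy--Schwarz inequality, it yields
\[
2(\ell-1)\le\Av{\sqrt{(r-1)^2+(y')^2}}^2\le\bar s\,(D+J).
\]
Also $\bar sD\ge(\ell-1)^2$ and $\bar s=\ell-1+\e$. Inserting these facts in \eqref{f:I}, and using $(\beta-1)\e=2q-1$, we get
\[
\bar s\,(\mathcal I-1)\ge(\ell-1)\big[2q-(2q-1)\ell\big]\ge0 .
\]

\smallskip
\emph{Step 2: A lower bound for the area.}
Adding a constant to $g$ and subtracting it from $y$ does not change $\Gamma$, $r$, $V$ or $\mathcal I$. So we may assume $\min y=0$. Write $\bar y:=\av y$, $\tilde y:=y-\bar y$ and $\Var y:=\av{\tilde y^2}$. We claim that
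\begin{equation}\label{f:low}
V\ge\Phi(\bar y,\bar s,J):=q^2+2(q-\bar y)\bar s+\tfrac13\bar y^2-\big(\bar y+\tfrac14\bar s\big)J .
\end{equation}

Convolutions are taken with respect to the normalized measure on the circle. Consider the periodic kernels given on $[0,2\pi]$ by
\[
k(t):=(\pi-t)\sin t\ge0,\qquad k_1(t):=(\pi-t)(1-\cos t)-\tfrac32\sin t .
\]
The Fourier coefficients of $k$ are $1/(1-j^2)$ for $j\ne\pm1$, and $1/4$ for $j=\pm1$. Moreover $k_1'=k-1-\frac12\cos$, and
\begin{equation}\label{f:ker}
k_1^2\le\tfrac14k .
\end{equation}
To check \eqref{f:ker}, put $x:=\pi-t$ and $m:=\frac x2\cot\frac x2\in[0,1]$. Then $k=x\sin x$, $k_1=(2m-\frac32)\sin x$, and $(\sin x)/x\le m$. It remains to observe that
\[
\tfrac14-m\big(2m-\tfrac32\big)^2=\tfrac14(1-m)(4m-1)^2\ge0 .
\]

The function $\omega:=g+g''$ has no first harmonics, and $\av{g\omega}=\av{\omega\,(k*\omega)}$. Write $\omega=v+(q-\bar y)$, where $v:=s-\tilde y$. Then \eqref{f:V} becomes
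\begin{equation}\label{f:V2}
V=q^2+2(q-\bar y)\bar s+2\av{sy}-\Var y+\av{v\,(k*v)} .
\end{equation}
Since $\cos*\,v=0$, we may add $\av{\tilde y\,(\cos*\,v)}$ to the last term. After an integration by parts we obtain
\[
\av{v\,(k*v)}=\av{s\,(k*s)}+2\av{y'\,(k_1*s)}+\av{\tilde y\,((k-\cos)*\tilde y)} .
\]
All Fourier coefficients of $k-\cos$ are at least $-1/3$, so the third term is at least $-\frac13\Var y$. For the first two terms, \eqref{f:ker} gives
\[
k(t)\,s(\theta)+2k_1(t)\,y'(\theta)\ge-\frac{y'(\theta)^2}{4s(\theta)}\qquad\text{for all }t,\theta .
\]
Multiplying by $s(\theta-t)$ and averaging in $t$ and $\theta$, we see that their sum is at least $-\frac14\bar sJ$. Hence
\begin{equation}\label{f:V3}
V\ge q^2+2(q-\bar y)\bar s-\tfrac14\bar sJ+2\av{sy}-\tfrac43\Var y .
\end{equation}

Let $Y:=\max y$, so that $\Var y\le\bar yY-\bar y^2$. The function $y$ goes from $0$ to $Y$ and back, and therefore
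\[
\frac2{3\pi}Y^{3/2}\le\av{|y'|\sqrt y\,}\le\sqrt{J\av{sy}} .
\]
By the arithmetic--geometric mean inequality and the bound $\pi^2<81/8$,
\[
2\av{sy}+\bar y^2+\bar yJ\ge3\bar y\,\big(2J\av{sy}\big)^{1/3}\ge\Big(\frac{24}{\pi^2}\Big)^{1/3}\bar yY\ge\frac43\,\bar yY .
\]
Thus $2\av{sy}-\frac43\Var y\ge\frac13\bar y^2-\bar yJ$, and \eqref{f:low} follows from \eqref{f:V3}.

\smallskip
\emph{Step 3: The case $(2q-1)\ell>2q$.}
Suppose that $\mathcal I<1$. Put $t:=2q-1\in(0,1)$. Then $\ell>(1+t)/t>2q$, and
\[
\bar s>s_0:=\frac{(1+t)(2-t)}{2t}>1 .
\]
By the Cauchy--Schwarz inequality, $\mathcal I\ge\e\ell^2/(\ell-q)+qJ$. The function $\ell^2/(\ell-q)$ is increasing for $\ell\ge2q$. Evaluating it at $(1+t)/t$, we find
\[
0\le J<J_0:=\frac{2(2t-1)}{t(2-t)(1+t)} .
\]
In particular $t>1/2$. By assumption, $\bar y\le y_0:=1/(1+t)$.

The function $\Phi$ is nonincreasing in $J$. It is decreasing in $\bar y\in[0,y_0]$, because $\bar s>1$. In $\Phi(y_0,\bar s,J_0)$, the coefficient of $\bar s$ is
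\[
\frac1{1+t}\Big[t^2+2t-1-\frac{2t-1}{2t(2-t)}\Big]>0 .
\]
Hence $V\ge\Phi(y_0,s_0,J_0)$. With $w:=2-1/t\in(0,1)$ we compute
\[
q^2+2(q-y_0)s_0=\frac34+\frac{t(2-t)}4+w,\qquad s_0J_0=w(2-w),\qquad y_0J_0=\frac{2w}{(2-t)(1+t)^2}.
\]
For $\frac12\le t\le1$ we have $t(2-t)\ge\frac34$, $(2-t)(1+t)^2\ge\frac{27}8$ and $y_0\ge\frac12$. Consequently,
\[
V\ge\frac{15}{16}+w+\frac1{12}-\frac{16}{27}w-\frac{w(2-w)}4
=\frac{49}{48}-\frac5{54}w+\frac{w^2}4\ge\frac{49}{48}-\Big(\frac5{54}\Big)^2>1 .
\]
This contradicts $V=1$.
\end{proof}

\medskip
\noindent{\bf Proof of \eqref{f:goalV} for $-1<\gamma\le0$.}
In the plane, by \eqref{f:hess}, inequality \eqref{f:dual} reads
\begin{equation}\label{f:dual2}
\frac r\xi+\kappa\,\psi_{\xi\xi}<a_\alpha(\xi)\det D^2\psi\qquad\text{for all }(\alpha,\kappa)\in\mathcal P .
\end{equation}
By Lemma~\ref{l:geom}, $V>\rho^2$ for small $\xi$. Suppose that there is a first $\xi$ at which $V=\rho^2$. At this point
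\begin{equation}\label{f:touch}
V'\le2\rho\rho' .
\end{equation}
Take $\alpha,\kappa,\beta$ as in \eqref{f:rad} for this $\xi$, write $a:=a_\alpha$, and set
\[
\e:=\frac1{1+\beta}=\frac1{a(\xi)\rho'},\qquad q:=1-\e=\frac{\kappa\xi}{a(\xi)\rho}.
\]
Since $\gamma\le0$, \eqref{f:rad2} gives $\beta\le\kappa$, that is, $\kappa\e\ge q$.

We check that the pair $(g/\rho,\,y/\rho)$ satisfies the assumptions of Lemma~\ref{l:key}. Its area is $V/\rho^2=1$. We know that $y\ge0$, and Proposition~\ref{p:chain} gives $\av r=W_1\ge\rho$. Next, substituting
\[
\psi_{\xi\xi}=\frac{\xi\det D^2\psi+(y')^2/\xi}{r}
\]
in \eqref{f:dual2}, we get
\begin{equation}\label{f:speed}
a(\xi)\,(r-q\rho)\,\xi\det D^2\psi>r^2+\kappa(y')^2 .
\end{equation}
In particular $r>q\rho$. Finally, we use \eqref{f:dual2} in the whole punctured disk of radius $\xi$, with the same pair $(\alpha,\kappa)$. The function $a$ is increasing because $\gamma\le0$, and $\xi y=\xi\psi_\xi-\psi=\int_0^\xi t\,\psi_{\xi\xi}(t\theta)\,dt$. Hence, by Lemma~\ref{l:geom},
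\[
\rho^2=V\ge2\int_0^\xi t\av{\det D^2\psi(t\theta)}\,dt\ge\frac{2\kappa}{a(\xi)}\int_0^\xi t\av{\psi_{\xi\xi}(t\theta)}\,dt=2q\rho\av y .
\]

Lemma~\ref{l:key} therefore applies. Let $\mathcal I$ be the quantity it associates with $(g/\rho,\,y/\rho)$. By \eqref{f:speed} and $\kappa\e\ge q$,
\[
V'=2\av{\xi\det D^2\psi}>2\rho'\Av{\frac{\e r^2+\kappa\e(y')^2}{r-q\rho}}\ge2\rho\rho'\,\mathcal I\ge2\rho\rho' .
\]
This contradicts \eqref{f:touch}. \qed

\medskip
By Proposition~\ref{p:red}, the inequalities in Theorems~\ref{t:area} and~\ref{t:per} are now proved.

\section{Rigidity}\label{s:rig}

The following proposition completes the proof of both theorems. If $\Omega$ were not a ball, $W_1$ would have a definite excess for large $\xi$. We show that this excess passes to the area or to the perimeter.

\begin{proposition}[Rigidity of the domain]\label{p:rig}
If equality holds in Theorem~\ref{t:area} or in Theorem~\ref{t:per}, then $\Omega$ is a ball.
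\end{proposition}

\begin{proof}
By Proposition~\ref{p:red}, we have $|\Omega|=|B_R|$ in the first case and $P(\Omega)=P(B_R)$ in the second. Suppose that $\Omega$ is not a ball. Then $\av{h_\Omega}>R$. For $n=2$ this is the isoperimetric inequality. For $n\ge3$ it is the inequality between mean width and surface area, in which only balls give equality \cite[Section~7.4]{Schneider}.

By \eqref{f:supp}, there are $\xi_0>0$ and $c_1>0$ such that $\av{\psi_0(\xi_0\theta)}/\xi_0>R+c_1$. The same holds for $\psi_\delta$ when $\delta$ is small. Since $g$ is nondecreasing in $\xi$, \eqref{f:W1} gives
\begin{equation}\label{f:excess}
W_1(\xi)\ge R+c_1\qquad\text{for all }\xi\ge\xi_0\text{ and all small }\delta .
\end{equation}

Let $n=2$, and fix any $(\alpha,\kappa)\in\mathcal P$. By \eqref{f:dual2}, $V'\ge2W_1/a_\alpha$. Using \eqref{f:goalV}, \eqref{f:excess} and Lemma~\ref{l:geom}, and letting $\delta\to0$, we get
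\[
R^2=\frac{|\Omega|}\pi\ge\rho(\xi)^2+2(R+c_1)\int_\xi^\infty\frac{dt}{a_\alpha(t)}\qquad\text{for }\xi\ge\xi_0 .
\]
As $\xi\to\infty$, we have $\xi(R^2-\rho^2)\to2R$ by \eqref{f:rad2}, while $\xi\int_\xi^\infty dt/a_\alpha\to1$. Thus $R\ge R+c_1$, a contradiction.

Let $n\ge3$. By \eqref{f:excess}, $E_1\ge c_1$ on $[\xi_0+1,\infty)$. Suppose that $E_{j-1}\ge c_{j-1}$ on $[\xi_0+j-1,\infty)$. Integrating \eqref{f:chain}, we find
\[
E_j\ge c_j:=j\,c_{j-1}R^{-jb}\int_{\xi_0+j-1}^{\xi_0+j}\rho^{jb}\rho'\,d\xi\qquad\text{on }[\xi_0+j,\infty).
\]
The constants $c_j$ are positive and independent of $\delta$. For $j=n-1$, Lemma~\ref{l:geom} gives $P(K_\delta)\ge P(B_R)+c_{n-1}P(B_1)$. Letting $\delta\to0$, we contradict $P(\Omega)=P(B_R)$.
\end{proof}

\end{document}
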